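\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}\ }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\begin{trivlist}\item[]{\sc Proof:}}{\hfill$\Box$\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\it Remark.}}{\end{trivlist}}

\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\inj}{\op{in}}
\newcommand{\out}{\op{out}}
\newcommand{\test}{\op{test}}
\newcommand{\base}{\op{base}}
\newcommand{\splt}{\op{split}}
\newcommand{\U}{\op{U}}
\newcommand{\Nat}{\op{N}}
\newcommand{\Id}{\op{Id}}
\newcommand{\nf}{\op{nf}}
\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\uq}{\mathrm{u}}
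\newcommand{\qt}{\mathrm{q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\be}{=_{\beta\eta}}
\newcommand{\ne}{\uparrow}
\newcommand{\no}{\downarrow}

\begin{document}

\title{Normalisation by Evaluation\\ for Dependent Type Theory with Strict Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiore's glueing analysis of normalisation by evaluation is extended from the
simply typed lambda calculus to intensional Martin-L\"of type theory with
universes and with binary sums that obey the judgemental $\eta$~law.
The first part of the paper shows that every term has a normal form, described
by a simply typed term called a skeleton.
The second part shows that two terms are judgementally equal exactly when
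their skeletons are $\beta\eta$-equal.
This yields a computable normalisation function, natural in renamings.
In particular judgemental equality is decidable, which answers an open
question.
\end{abstract}

\section*{\Large Introduction}

Normalisation by evaluation~\cite{BS} finds normal forms by interpreting terms
in a model from which syntax can be read back.  For the simply typed lambda
calculus with products, Fiore~\cite{Fiore} derived the technique from
Artin--Wraith glueing.  He proved that it gives a correct normalisation
function, which commutes with renamings and does not depend on the
interpretation along which one glues.  Comparable results are known for
dependent types with ordinary sums, and for simple types with \emph{strict}
sums, that is, sums satisfying the judgemental $\eta$~law.  For dependent
types with strict sums, even the decidability of equality has remained open;
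see Cavallo and H\"ofer~\cite[Remark~3.4]{CH}.  This paper extends Fiore's
theorem to that setting, and thereby proves decidability.

\paragraph{Outline.}
We consider intensional Martin-L\"of type theory with $\Pi$, $\Sigma$, unit,
empty, natural number and identity types, strict binary sums, and any positive
number of universes, finite or infinite.  A normal form will be described by a
\emph{skeleton}: a term of the simply typed lambda calculus with Booleans,
whose constants name the operations of the type theory.  We write $N\no t$
when the skeleton $N$ denotes the term $t$.  Following~\cite{Fiore}, the task
is divided in two.
\begin{enumerate}
\item[I.] \emph{Extensional normalisation}: every term has a skeleton.
\item[II.] \emph{Intensional normalisation}: if $N\no t$ and $N'\no t'$, then
  $t=t'$ if and only if $N\be N'$.
\end{enumerate}
Together these give a computable function $\nf$, from terms to
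$\beta\eta$-classes of skeletons, that is natural in renamings and meets the
three correctness conditions of~\cite{Fiore}:
\begin{enumerate}
\item[(1)] if $N\no t$ then $\nf(t)$ is the class of $N$;
\item[(2)] $\nf(t)$ denotes $t$;
\item[(3)] if $t=t'$ then $\nf(t)=\nf(t')$.
\end{enumerate}
The precise statement is Theorem~\ref{main}.

The obstacle to such a result is the following.  In a canonical form, a case
distinction beneath a binder has to be moved outwards whenever it does not
depend on the bound variable.  With dependent types one must then know that it
remains well typed without that variable.  This is a strengthening property,
and strengthening is ordinarily a consequence of normalisation.  We therefore
never make this move in the dependent theory.  Case distinctions stay where
they arise, and are rearranged only in skeletons, where typing is simple.
Strengthening is obtained at the end as a corollary.

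Section~I.1 presents the theory and its extensions by local equations, and
Section~I.2 defines neutral and normal terms.  Section~I.3 gives a glueing
construction and applies it to the syntax, solving problem~I.  Section~II.1
applies the same construction to the trivial model, which shows that equal
terms have equal skeletons.  Section~II.2 proves the converse, and
Section~II.3 collects the consequences.

\paragraph{Related work.}
For simple types with strict binary sums, equality was decided by
Ghani~\cite{Ghani}, and unique normal forms were obtained by Altenkirch,
Dybjer, Hofmann, and Scott~\cite{ADHS}.  Dougherty and Subrahmanyam~\cite{DS}
proved completeness for set-theoretic models.  We use these theorems for
skeletons.  The empty type was treated by Balat, Di~Cosmo, and
Fiore~\cite{BDF} and by Scherer~\cite{Scherer}.  Contexts carrying equational
constraints go back to Fiore and Simpson~\cite{FS} and to~\cite{ADHS}.

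For dependent types without strict sums, see~\cite{AOV,AK,Coquand}, and
\cite{SA,Gratzer} for cubical and modal extensions.  Apart from the clause for
sums, our glued model is that of Coquand~\cite{Coquand}, built over an
internal model as by Bocquet, Kaposi, and Sattler~\cite{BKS}.  Using one
construction for both the free and the trivial interpretation is Fiore's idea,
and Theorem~\ref{evaluation} is the counterpart of his fixed-point theorem.
Coquand and Jaber~\cite{CJ} split on the values of a single generic function,
and Maillard~\cite{Maillard} has proposed normalisation by evaluation as an
approach to strict Booleans.  The argument of Section~II.2 combines a Henkin
construction with a partial matching of values in the spirit of
Friedman~\cite{Friedman}.

\section*{\Large Part~I}

\subsection*{I.1\quad Type theory with strict sums}

\paragraph{Syntax.}
Fix a number $h\in\{1,2,\dots,\omega\}$ of universes $\U_i$ ($i<h$).  The
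theory has:
\begin{itemize}
\item $\Pi$-types, $\Sigma$-types and unit types $1_i$ ($i<h$), with their
  $\beta$ and $\eta$ laws;
\item an empty type $0$, natural numbers $\Nat$ and identity types
  $\Id(A,a,b)$, with the usual eliminators and $\beta$ laws, and no $\eta$
  laws;
\item sums $A_1+A_2$, with injections $\inj_1,\inj_2$, a dependent eliminator
  $\op{case}$, its $\beta$ laws, and the $\eta$ law
  \[
    \frac{\Gamma,z:A_1+A_2\vdash t:C}
         {\Gamma,z:A_1+A_2\vdash
          t=\op{case}(z;\ x_1.\,t[\inj_1x_1/z],\ x_2.\,t[\inj_2x_2/z]):C}\ .
  \]
\end{itemize}
Each type has a level.  The types $0$ and $\Nat$ have level $0$, the type
$1_i$ has level $i$, and $\U_i$ has level $i+1$.  A compound type has the
largest level of its component types.  For $i<h$, types of level $i$ are
identified with terms of $\U_i$.  If $h$ is finite, the types of level $h$ are
called \emph{large}; they belong to no universe and are built by the type
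formers alone.  Motives of eliminators may have any level.  The natural
numbers can be omitted throughout, and for $h=1$ one then has the theory in
the question of~\cite{CH}.

The \emph{sort} of a type that is not large is its level.  The sort of a large
type records its outer structure: $\U_{h-1}$ has sort $\U$, a large type
$\Pi(A,x.B)$ has sort $\Pi(\sigma,\tau)$ where $\sigma,\tau$ are the sorts of
$A,B$, and likewise for $\Sigma$, $+$ and $\Id$.  Large types are equated only
by congruence.  Hence sorts are invariant under equality and substitution, and
the components of a large type are uniquely determined.  For $h=\omega$, sorts
are just levels.

A \emph{model} is a category with families~\cite{Dybjer}, with a presheaf of
types for each sort, carrying the above structure.  This is a generalised
algebraic notion~\cite{Cartmell}, and the fully annotated syntax modulo
judgemental equality is the initial model $\TT$.

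By an \emph{element} we mean a term or a large type.  Its \emph{shape} records
which of the two it is, together with the sort of the type concerned.  A term
has a unique type, and equality of elements includes equality of their types.

\paragraph{Worlds.}
Fix an uncountable set of names.  A \emph{world} is a countable set of
declarations that can be well-ordered so that each is well formed over its
predecessors.  A declaration is either
\begin{itemize}
\item a \emph{variable}: a new constant $x:A$; or
\item a \emph{constraint}: a new constant $c:A_k$ together with the axiom
  $s=\inj_kc$, where $s:A_1+A_2$ is a closed term and $k\in\{1,2\}$.
\end{itemize}
Let $\TT_W$ be the initial model of the theory extended by the world $W$.  An
\emph{element of $W$} is a closed element of $\TT_W$.  We write $W^k_s$ for
the extension of $W$ by a constraint $s=\inj_kc$.  The following facts are
standard.
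\begin{enumerate}
\item[(W1)] A morphism out of $\TT_W$ is the same as an interpretation of the
  constants of $W$ that satisfies its axioms.
\item[(W2)] The model of the union of a chain of worlds is the colimit of
  their models, because derivations are finite.
\item[(W3)] The model $\TT_{W,x:A}$ is the slice of $\TT_W$ over the context
  $x:A$, as one sees by turning the constant into a context variable
  throughout a derivation.
\end{enumerate}
By (W3), we may regard a context as a world, and an open term as an element of
that world.  A world is \emph{consistent} if the Booleans $\inj_1*$ and
$\inj_2*$ of $1_0+1_0$ are distinct in it.

\begin{lemma}[Splitting Lemma]\label{splitting}
Let $W$ be a world and $s:A_1+A_2$ a term of $W$.
\begin{enumerate}
\item Elements of $W$ that become equal in both $W^1_s$ and $W^2_s$ are equal
  in $W$.  In particular, if $W$ is consistent then so is some $W^k_s$.
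\item If $W$ is inconsistent, any two elements of the same shape are equal.
\item The injections are injective, and if $\inj_1a=\inj_2b:A_1+A_2$ then $W$
  is inconsistent.
\end{enumerate}
\end{lemma}
\begin{proof}
For the last item, apply $\op{case}(-;x.x,y.a)$ to an equation
$\inj_1a=\inj_1a'$, argue symmetrically for $\inj_2$, and apply
$\op{case}(-;x.\inj_1*,y.\inj_2*)$ to $\inj_1a=\inj_2b$.  The first two items
are proved in Appendix~\ref{app}.
\end{proof}

\subsection*{I.2\quad Neutral and normal terms}

\paragraph{Operators.}
The \emph{constructors} are
\[
\begin{array}{c}
\U_i,\quad 1_i,\quad 0,\quad \Nat,\quad \Pi(A,x.B),\quad \Sigma(A,x.B),\quad
{+}(A_1,A_2),\quad \Id(A,a,b),\\[1mm]
\op{lam}(A,x.B,x.b),\quad \op{pair}(A,x.B,a,b),\quad *_i,\quad
\inj_k(A_1,A_2,a),\quad \op{zero},\quad \op{succ}(n),\quad \op{refl}(A,a).
\end{array}
\]
The \emph{destructors}, with their \emph{principal} arguments underlined, are
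\[
\begin{array}{c}
\op{app}(A,x.B,\underline f,a),\quad \op{fst}(A,x.B,\underline p),\quad
\op{snd}(A,x.B,\underline p),\quad \out_k(A_1,A_2,\underline s),\\[1mm]
\op{absurd}(C,\underline e),\quad \op{rec}(x.C,\,c,\,xy.d,\,\underline n),\quad
\op{J}(A,a,yp.C,d,b,\underline e).
\end{array}
\]
Here $\op J$ is based path induction.  The destructor $\out_k$ is partial: it
is defined when $s=\inj_ka$, and its value is then $a$.  Note that $\op{case}$
is not listed.

Constructors and destructors are the \emph{operators}.  Each operator is
indexed by the sorts of its type arguments, and so determines the shapes of
all its arguments.  The types of the variables bound in an argument are
determined by the earlier arguments.  The value of an operator is determined
by its arguments; for $\out_k$ this is Lemma~\ref{splitting}(3).

\paragraph{Skeletons.}
Let $\Lambda$ be the simply typed lambda calculus with unit, product, function
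and binary sum types over one base type $o$, and with the constants
\[
f:(o^{n_1}\to o)\times\dots\times(o^{n_r}\to o)\to o,\qquad
\test:o^3\to1+1,\qquad \bot:o .
\]
There is one constant $f$ for each operator, and $n_j$ is the number of
variables bound in its $j$th argument.  A \emph{skeleton} is a term of type
$o$ whose free variables have type $o$.  An \emph{algebra} is a set $O$
together with arbitrary values for the constants in the full set-theoretic
type hierarchy over $O$.  The value of a skeleton $N$ under an assignment
$\rho$ is written $\sem N\rho$.

We write $\be$ for the equality of $\Lambda$, including the $\eta$ law for
sums.  A term mentions finitely many constants, which can be regarded as free
variables.  So the following published results apply.

\begin{theorem}\label{simple}
\begin{enumerate}
\item {\rm(\cite{Ghani,ADHS})} The relation $\be$ is decidable.
\item {\rm(\cite{DS})} Two terms are $\beta\eta$-equal if and only if they have
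  the same value in every algebra under every assignment.  It suffices to
  consider algebras on a countably infinite set.
\end{enumerate}
\end{theorem}

\paragraph{Derivations.}
Let $t$ be an element of $W$.  The judgements $W\vdash M\ne t$ ($t$ is
\emph{neutral} with skeleton $M$) and $W\vdash N\no t$ ($t$ is \emph{normal}
with skeleton $N$) are generated by five rules.  In them, a \emph{test} in $W$
is a triple of derivations of
\[
W\vdash N_1\no A_1,\qquad W\vdash N_2\no A_2,\qquad W\vdash M\ne s,
\qquad\text{where } s:A_1+A_2 .
\]
\begin{description}
\item[\rm(var)] If $x$ is a variable of $W$ then $W\vdash x\ne x$.  This does
  not apply to constants introduced by constraints.
\item[\rm(op)] Let $t=f(\vec x_1.t_1,\dots,\vec x_r.t_r)$ for an operator $f$.
  Suppose that $W,\vec x_j\vdash N_j\no t_j$ for each $j$, with $\ne$ in place
  of $\no$ for the principal argument.  Put
  $N=f(\lambda\vec x_1.N_1,\dots,\lambda\vec x_r.N_r)$.  Then $W\vdash N\no t$
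  if $f$ is a constructor, and $W\vdash N\ne t$ if $f$ is a destructor.
\item[\rm(base)] Let $W\vdash M\ne t$ with $t:A$.  If $A$ is $\U_i$, $0$,
  $\Nat$ or an identity type, or if $W\vdash M'\ne A$, then $W\vdash M\no t$.
\item[\rm(split)] Given a test as above, and $W^k_s\vdash P_k\no t$ for
  $k=1,2$, conclude
  \[W\vdash(\op{if}\ \test(N_1,N_2,M)\ \op{then}\ P_1\ \op{else}\ P_2)\no t .\]
\item[\rm(void)] If $W$ is inconsistent then $W\vdash\bot\no t$.
\end{description}
Since elements are taken modulo equality, to be normal is to be equal to
something in normal form.  No attempt is made to order tests, to avoid
repeating them, or to move them out of binders.  We identify derivations that
differ only in the names of the constants introduced in their premises.

A \emph{renaming} $W\to W'$ is a morphism $\TT_W\to\TT_{W'}$ that sends
variables to variables; inclusions of worlds are examples.  By induction,
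derivations can be transported along renamings.  Transport renames the
skeleton and preserves the height.  By (W2), every derivation in the union of
a chain of worlds comes from some member of the chain.

A test on $s$ is \emph{decided}, with \emph{outcome} $k$, if $s=\inj_ka$ for
some $a$.  In a consistent world both $k$ and $a$ are unique, by
Lemma~\ref{splitting}(3).  A world is \emph{complete} if it is consistent and
all its tests are decided.

\begin{lemma}[Compactness Lemma]\label{compact}
If an element of $W$ is normal in every complete world containing $W$, then it
is normal in $W$.
\end{lemma}
\begin{proof}
Suppose that $t$ is not normal in $W$.  We build a chain
$W=W_0\subseteq W_1\subseteq\cdots$ in no member of which $t$ is normal.  Step
$n$ treats a test in $W_n$, say on $s$.  By (split), $t$ fails to be normal in
some $(W_n)^k_s$, and we take this for $W_{n+1}$.  A world has only countably
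many triples $(A_1,A_2,s)$, so the steps can be scheduled in such a way that
every triple admitting a test at some stage is eventually treated.  In the
union every test is decided and $t$ is not normal.  By (void) the union is
consistent, hence complete.
\end{proof}

\subsection*{I.3\quad Extensional normalisation via glueing}

\paragraph{Interpretations.}
We assume Grothendieck universes $\UU_0\in\UU_1\in\dots\in\UU_\omega$.  Let
$\mathbb P$ be a poset in $\UU_0$.  We reason in the internal extensional type
theory of $\mathbf{Set}^{\mathbb P}$, with the liftings of these universes.

\begin{definition}\rm
An \emph{interpretation} consists of an internal model $\MM$ (a functor from
$\mathbb P$ to models in $\UU_0$), families $\Ne(t),\Nf(t)\in\UU_0$ indexed by
the closed elements $t$ of $\MM$, and the following maps.
\begin{enumerate}
\item[(a)] For each operator $f$ other than $\out_k$, and arguments
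  $t_1,\dots,t_r$ for it in $\MM$, a map $f^\circ$ from $\prod_jR_j$ to
  $\Nf(f(\vec t\,))$ if $f$ is a constructor, and to $\Ne(f(\vec t\,))$ if it
  is a destructor.  For the principal argument $R_j=\Ne(t_j)$.  Otherwise
  \[
  R_j=\textstyle\prod_{\vec a}\,
      \big(\Ne(a_1)\times\dots\times\Ne(a_{n_j})\to\Nf(t_j[\vec a])\big),
  \]
  where $\vec a$ ranges over closed instances of the variables bound in $t_j$.
\item[(b)] Maps $\base:\Ne(t)\to\Nf(t)$ for $t$ of type $\U_i$, $0$, $\Nat$ or
  $\Id(A,a,b)$, and maps $\base:\Ne(A)\times\Ne(t)\to\Nf(t)$ for $t:A$.
\item[(c)] For $s:A_1+A_2$, a map
  \[
  \splt:\Nf(A_1)\times\Nf(A_2)\times\Ne(s)\to
     \textstyle\sum_{k\in\{1,2\}}\sum_{a:A_k}(s=\inj_ka)\times\Ne(a).
  \]
\end{enumerate}
\end{definition}

\paragraph{The glued model.}
A \emph{computability structure} $\bb A$ on a closed type $A$ of level $i$
consists of a family $\bb A(a)\in\UU_i$ indexed by closed terms $a:A$, a
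\emph{code} $\qt\bb A\in\Nf(A)$, and maps
\[
\Ne(a)\xrightarrow{\ \uq\ }\bb A(a)\xrightarrow{\ \qt\ }\Nf(a).
\]
For a function $\bb t$ of computable arguments, whose values are computable
terms or computability structures, we write $\qt\bb t$ for
$\lambda\vec a\,\vec m.\ \qt(\bb t(\vec a,\uq\,\vec m))$.

The glued model $\GG$ is defined as follows.  A context is a global context
$\Gamma$ of $\MM$, together with a family $\bb\Gamma(\gamma)\in\UU_\omega$
over the closed substitutions $\gamma$ into $\Gamma$.  A type over it is a
global type $A$ over $\Gamma$, with a computability structure $\bb A$ on
$A[\gamma]$ for each point $(\gamma,\bb g)$, $\bb g\in\bb\Gamma(\gamma)$.  A
term is a global term $t$, with a member of $\bb A(t[\gamma])$ for each point.
Substitutions likewise map points to points, and context extension is by
dependent pairs.

\begin{proposition}\label{glued}
$\GG$ is a model, and its projection to the model of global elements of $\MM$
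is a morphism.  At every point the following equations hold.
\begin{enumerate}
\item[\rm(C)] $\qt\,f(\bb t_1,\dots,\bb t_r)=f^\circ(\qt\bb t_1,\dots,\qt\bb t_r)$
  for each constructor $f$.
\item[\rm(D)] $f(\bb t_1,\dots,\uq m,\dots,\bb t_r)
  =\uq\,f^\circ(\qt\bb t_1,\dots,m,\dots,\qt\bb t_r)$ for each destructor
  $f\neq\out_k$, with $\uq m$ in principal position.
\item[\rm(S)] In $\bb A_1+\bb A_2$ we have $\uq m=\inj_k(\uq m')$, where
  $\splt(\qt\bb A_1,\qt\bb A_2,m)=(k,a,m')$.
\item[\rm(B)] $\qt\,\uq m=\base(m)$ in universes and in empty, natural number
  and identity types; and $\qt\,\uq m=\base(m',m)$ in the structure $\uq m'$.
\end{enumerate}
\end{proposition}
\begin{proof}
All the structure is defined point by point, so it commutes with substitution.
The code of each type former is defined by (C).  The remaining data are these.

\smallskip\noindent\emph{Universes.}
$\U_i(A)$ is the type of computability structures on $A$, which lies in
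$\UU_{i+1}$.  The map $\qt$ takes the code.  For $m'\in\Ne(A)$, the structure
$\uq m'$ has family $\Ne$, code $\base(m')$, the identity for $\uq$, and
$\base(m',-)$ for $\qt$.  Terms of $\U_i$ are then the same as types of
level~$i$.

\smallskip\noindent\emph{Functions.}
Put $\Pi(\bb A,\bb B)(f)=\prod_a\prod_{\bb a\in\bb A(a)}\bb B(a,\bb a)(f\,a)$,
with abstraction and application taken from the metatheory, and
\[
(\uq m)(a,\bb a)=\uq\,\op{app}^\circ(\qt\bb A,\qt\bb B,m,\qt\bb a),\qquad
\qt\bb f=\op{lam}^\circ(\qt\bb A,\qt\bb B,\qt\bb f).
\]
On the right of the second equation, $\qt\bb f$ treats $\bb f$ as a function
of a computable argument.  The result lies in $\Nf(f)$ by the $\eta$ law of
$\MM$.

\smallskip\noindent\emph{Pairs and units.}
Put $\Sigma(\bb A,\bb B)(p)
=\sum_{\bb a\in\bb A(\op{fst}\,p)}\bb B(\op{fst}\,p,\bb a)(\op{snd}\,p)$, and
\[
\uq m=\big(\uq\,\op{fst}^\circ(\qt\bb A,\qt\bb B,m),\
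           \uq\,\op{snd}^\circ(\qt\bb A,\qt\bb B,m)\big),\qquad
\qt(\bb a,\bb b)=\op{pair}^\circ(\qt\bb A,\qt\bb B,\qt\bb a,\qt\bb b).
\]
Unit types have singleton families, with $\qt$ constant at $*_i^\circ$.  For
functions, pairs and units, the $\beta$ and $\eta$ laws are inherited from the
metatheory.

\smallskip\noindent\emph{Sums.}
Put $(\bb A_1+\bb A_2)(s)=\sum_k\sum_{a:A_k}(s=\inj_ka)\times\bb A_k(a)$, with
the evident injections.  Define $\uq$ by (S), $\qt$ by (C), and $\op{case}$ by
cases on $k$.  The $\beta$ laws are immediate.  The $\eta$ law holds because
every member of the family is an injection, so that a dependent function on it
is determined by its two restrictions.

\smallskip\noindent\emph{Empty, natural number and identity types.}
These are the inductive families generated by their constructors together with
one more constructor $\uq:\Ne(t)\to\bb A(t)$.  For identity types, the family
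is indexed by triples $(b,\bb b,e)$; it has $\op{refl}$ at the index
$(a,\bb a,\op{refl}\,a)$, and $\uq$ at every index.  Define $\qt$ by recursion,
using (C) and (B).  Define the eliminators by recursion, using their $\beta$
laws on the ordinary constructors and (D) on $\uq m$.

\smallskip
Every instance of (C), (D), (S) and (B) is one of these defining clauses.
\end{proof}

\paragraph{Normalisation.}
We first glue along the syntax.

\begin{theorem}[Extensional normalisation]\label{extensional}
Every element of a context $\Gamma$ is normal in $\Gamma$.
\end{theorem}
\begin{proof}
Let $\mathbb P$ be the poset of complete worlds under inclusion, and let
$\MM(W)=\TT_W$.  Let $\Ne(t)$ and $\Nf(t)$ be the propositions that hold at
$W$ when $t$ is, respectively, neutral and normal in $W$.  They persist along
inclusions by transport.  We check that this is an interpretation.

For (a), suppose that all $R_j$ hold at $W$, and consider a non-principal
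argument $\vec x_j.t_j$.  In every complete world containing $W,\vec x_j$ the
variables $\vec x_j$ are neutral, so $t_j$ is normal there.  By
Lemma~\ref{compact}, $t_j$ is normal in $W,\vec x_j$.  Now (op) applies.

The maps (b) are given by the rule (base).

For (c), the hypotheses provide a test in $W$.  As $W$ is complete,
$s=\inj_ka$ for a unique pair $(k,a)$, and $a$ is neutral by (op) for
$\out_k$.  Uniqueness makes this choice natural in $W$.

By initiality there is a morphism $\TT\to\GG$, lying over the canonical
morphism from $\TT$ to the global elements of $\MM$.  Let $t$ be an element of
$\Gamma$, and let $W\supseteq\Gamma$ be complete.  The variables of $\Gamma$
are neutral in $W$.  Applying $\uq$ to them in turn gives, at stage $W$, a
point of the image of $\Gamma$.  Evaluating the image of $t$ at this point and
applying $\qt$ shows that $t$ is normal in $W$.  Lemma~\ref{compact} completes
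the proof.
\end{proof}

\section*{\Large Part~II}

\subsection*{II.1\quad Evaluation}

Every algebra $O\in\UU_0$ determines an interpretation over the trivial model.
Take $\mathbb P$ to be a point, $\MM$ terminal, and $\Ne=\Nf=O$.  Let
$f^\circ$ be the value of the constant $f$, let $\base$ return its last
argument, and put
\[
\splt(\alpha_1,\alpha_2,m)=\big(k,\ \out_k(\alpha_1,\alpha_2,m)\big)
\qquad\text{where }\test(\alpha_1,\alpha_2,m)=\inj_k* .
\]
Call the resulting glued model $\GG_O$.  Its types are sets equipped with a
code in $O$ and maps from and to $O$, and its sums are disjoint unions.

A \emph{valuation} of a world $W$ is a morphism $v:\TT_W\to\GG_O$ together
with an assignment $\rho$ such that $v(x)=\uq(\rho x)$ for each variable $x$ of
$W$.  A world that has a valuation is consistent.  For a context, each $\rho$
determines a unique valuation $v_\rho$, by (W1).  In particular, contexts are
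consistent.

\begin{theorem}\label{evaluation}
Let $(v,\rho)$ be a valuation of $W$.  Then
\[
W\vdash M\ne t\ \text{ implies }\ v(t)=\uq(\sem M\rho),\qquad
W\vdash N\no t\ \text{ implies }\ \qt(v(t))=\sem N\rho .
\]
\end{theorem}
\begin{proof}
We use induction on derivations, for all valuations at once.  The case (var)
is the definition of a valuation, and (void) cannot occur.

For (op), consider a non-principal argument $\vec x_j.t_j$ and a tuple
$\vec m$ in $O$.  Extend $v$ by $\vec x_j\mapsto\uq\,\vec m$, and $\rho$ by
$\vec x_j\mapsto\vec m$.  As $\vec m$ is arbitrary, the induction hypothesis
gives $\qt(v(\vec x_j.t_j))=\sem{\lambda\vec x_j.N_j}\rho$.  A principal
argument has value $\uq(\sem{N_j}\rho)$.  For $f\neq\out_k$, the claim is now
(C) or (D).  For $\out_k$ we have $\uq(\sem M\rho)=v(s)=\inj_kv(t)$, where $M$
is the skeleton of $s$.  By (S), the value of $\test$ is $\inj_k*$ and
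$v(t)=\uq(\sem{\out_k(N_1,N_2,M)}\rho)$.

For (base), use (B).  If the rule is applied with $M'\ne A$, then
$v(A)=\uq(\sem{M'}\rho)$ by induction, so the second half of (B) applies.

For (split), let $\sem{\test(N_1,N_2,M)}\rho=\inj_k*$.  The induction
hypothesis and (S) give $v(s)=\inj_k\bb a$ for some $\bb a$.  So $v$ extends to
a valuation of $W^k_s$ by $c\mapsto\bb a$.  Hence $\qt(v(t))=\sem{P_k}\rho$,
which is the value of the conditional.
\end{proof}

\begin{corollary}\label{sound}
If $\Gamma\vdash N\no t$ and $\Gamma\vdash N'\no t$, then $N\be N'$.
\end{corollary}
\begin{proof}
Both skeletons have value $\qt(v_\rho(t))$, for every countable algebra and
every $\rho$.  Apply Theorem~\ref{simple}(2).
\end{proof}

\subsection*{II.2\quad Separation}

Given distinct elements, we shall construct an algebra that separates their
skeletons.  The difference between the elements is first made visible at a
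definite position.  The function $\test$ is then read off from a world in
which all relevant differences are visible.

\paragraph{Observations.}
A \emph{position} is a finite sequence of pairs $(j,\vec y)$, where $j$ is a
number and $\vec y$ a tuple of names.  A \emph{label} is an operator or a
name.  An \emph{observation} is a pair of a position and a label.

For a derivation $D$ in a consistent world $W$, the set $\Obs_W(D)$ is defined
by recursion on the height of $D$, according to its last rule.  That rule
cannot be (void).
\begin{description}
\item[\rm(var)] The only observation is $(\varepsilon,x)$.
\item[\rm(op)] The observations are $(\varepsilon,f)$ and all
  $((j,\vec y)\pi,\ell)$ with $(\pi,\ell)\in\Obs_W(D_j[\vec y])$.  Here
  $\vec y$ ranges over tuples of variables of $W$ that are well-typed instances
  of $\vec x_j$, and $D_j[\vec y]$ is the $j$th premise transported along
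  $\vec x_j\mapsto\vec y$.
\item[\rm(base)] The observations are those of the premise $M\ne t$.
\item[\rm(split)] If the test is decided, with $s=\inj_ka$, the observations
  are those of the $k$th branch transported along $c\mapsto a$.  Otherwise
  there are none.
\end{description}
By induction, $\Obs_W(D)\subseteq\Obs_{W'}(D)$ whenever $W'\supseteq W$ is
consistent.  Two derivations \emph{clash} in $W$ if they have observations
with the same position and different labels.  Thus a clash persists in every
consistent extension.

\begin{lemma}[Clash Lemma]\label{clash}
Let $W$ be consistent, and let $D,D'$ be derivations in $W$, each neutral or
normal, for distinct elements $t,t'$.  Then $D$ and $D'$ clash in some
consistent extension of $W$.
\end{lemma}
\begin{proof}
We use induction on the sum of the heights.  If either derivation ends in
(base), replace it by its premise $M\ne t$, which has the same observations.

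Suppose that one of them, say $D$, ends in (split) on $s$.  For some $k$, the
world $W^k_s$ is consistent and $t\neq t'$ in it.  Indeed, if $t$ and $t'$ have
the same shape, this follows from Lemma~\ref{splitting}(1,2).  If their shapes
differ, any consistent $W^k_s$ will do.  By induction, the $k$th branch of $D$
clashes with $D'$ in a consistent extension of $W^k_s$.  There, that branch
has the same observations as $D$.

Otherwise both derivations end in (var) or (op), and so have labels at the
empty position.  If these labels differ we are done.  They cannot be the same
variable, since $t\neq t'$.  So suppose that they are the same operator.  Its
value is determined by its arguments, so there is a least $j$ at which the
arguments differ.  The earlier arguments agree, so the two $j$th arguments bind
variables $\vec x$ of the same types.  By (W3) they are distinct elements of
$W,\vec x$.  They have the same shape, so $W,\vec x$ is consistent by
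Lemma~\ref{splitting}(2).  By induction, the $j$th premises clash at some
position $\pi$ in a consistent extension of $W,\vec x$.  Then $D$ and $D'$
clash there at $(j,\vec x)\pi$.
\end{proof}

Say that two tests \emph{clash} if, for some $i\in\{1,2,3\}$, their $i$th
derivations do.

\begin{lemma}\label{generic}
Every consistent world is contained in a complete world in which any two tests
with different outcomes clash.
\end{lemma}
\begin{proof}
We build a chain of consistent worlds, treating one pair of tests at each
step.  First add constraints that decide both tests, preserving consistency by
Lemma~\ref{splitting}(1).  If the outcomes differ, then the two triples
$(A_1,A_2,s)$ differ, by Lemma~\ref{splitting}(3).  In that case, extend the
world by Lemma~\ref{clash} so that the tests clash.

Each world has countably many tests, so we can arrange that every pair arising
at some stage is eventually treated.  The union is consistent by (W2).  Each
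of its tests comes from some stage, and outcomes and clashes persist.
\end{proof}

\paragraph{Tree algebras.}
A \emph{tree} is a set of observations that is a partial function from
positions to labels.  For a name $x$, let $\iota(x)$ be the tree
$\{(\varepsilon,x)\}$.  On the set $O$ of all trees, interpret $\bot$ as the
empty tree, and each operator by
\[
f(\varphi_1,\dots,\varphi_r)=\{(\varepsilon,f)\}\cup
\big\{\,((j,\vec y)\pi,\ell)\ \big|\ (\pi,\ell)\in\varphi_j(\iota\vec y)\,\big\},
\]
where $\vec y$ ranges over all $n_j$-tuples of names.  Any choice of $\test$
makes $O$ an algebra.

\begin{theorem}[Separation]\label{separation}
If two derivations clash in a consistent world, their skeletons are not
$\beta\eta$-equal.
\end{theorem}
\begin{proof}
Extend the world to a world $H$ as in Lemma~\ref{generic}.  Say that a triple
of trees $\vec\alpha$ \emph{matches} a test $(E_1,E_2,E_3)$ in $H$ if
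$\Obs_H(E_i)\subseteq\alpha_i$ for each $i$.  Trees are partial functions, so
no triple matches two tests that clash.  Hence all tests matched by
$\vec\alpha$ have the same outcome $k$.  Put $\test(\vec\alpha)=\inj_k*$,
taking $k=1$ if no test is matched.

We claim that, in this algebra, every derivation $D$ in $H$ with skeleton $N$
satisfies
\[
\Obs_H(D)\subseteq\sem N\iota .
\]
The proof is by induction on the height.  The cases (var) and (base) are
immediate.

For (op), the derivation $D_j[\vec y]$ has skeleton $N_j[\vec y/\vec x_j]$,
whose value is $(\sem{\lambda\vec x_j.N_j}\iota)(\iota\vec y)$.  The claim
follows from the induction hypothesis and the interpretation of $f$.

For (split), the induction hypothesis says that
$(\sem{N_1}\iota,\sem{N_2}\iota,\sem M\iota)$ matches the test of the rule.  So
$\test$ returns the outcome $k$ of that test, and $\sem N\iota=\sem{P_k}\iota$.
The transported $k$th branch still has skeleton $P_k$, and its observations
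are those of $D$.  The induction hypothesis applies to it, proving the claim.

The values of the two given skeletons therefore contain observations with the
same position and different labels.  Being partial functions, these values are
different.
\end{proof}

\subsection*{II.3\quad The normalisation function}

Let $\mathcal L_A(\Gamma)$ be the set of terms of type $A$ in context
$\Gamma$, modulo judgemental equality.  Let $\mathcal N_A(\Gamma)$ be the set
of $\beta\eta$-classes of the skeletons $N$ such that $\Gamma\vdash N\no t$ for
some $t:A$.

\begin{theorem}\label{main}
For every $h\in\{1,2,\dots,\omega\}$ the following hold.
\begin{enumerate}
\item[(a)] From a well-formed term or type $t$ in context $\Gamma$, one can
  compute a skeleton $N$ with $\Gamma\vdash N\no t$.
\item[(b)] If $\Gamma\vdash N\no t$ and $\Gamma\vdash N'\no t'$, then $t=t'$
  if and only if $N\be N'$.
\item[(c)] Sending a term to the class of its skeletons defines bijections
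  \[\nf:\mathcal L_A(\Gamma)\to\mathcal N_A(\Gamma),\]
  natural in all renamings of contexts.  The class $\nf(t)$ is characterised
  by the equation
  \[\sem{\nf(t)}\rho=\qt(v_\rho(t))\]
  for all algebras $O\in\UU_0$ and all assignments $\rho$.
\item[(d)] Judgemental equality of terms and of types is decidable.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) A derivation in $\Gamma$ involves only finite worlds, and its side
conditions are judgements derivable in those worlds.  So the relation
$\Gamma\vdash N\no t$ is recursively enumerable.  By Theorem~\ref{extensional},
a search for $N$ succeeds.

(b) One direction is Corollary~\ref{sound}.  Conversely, let $t\neq t'$.  Since
$\Gamma$ is consistent, Lemma~\ref{clash} and Theorem~\ref{separation} show
that $N$ and $N'$ are not $\beta\eta$-equal.

(c) By (a) and (b), the function is well defined and bijective.  It is natural
because derivations can be transported along renamings.  The equation is
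Theorem~\ref{evaluation}, and it determines the class by
Theorem~\ref{simple}(2).

(d) Compute skeletons by (a), and compare them using (b) and
Theorem~\ref{simple}(1).
\end{proof}

Conditions (1)--(3) of the Introduction are contained in (b) and (c), and
\cite{ADHS} supplies a unique normal form for each class $\nf(t)$.  Skeletons
without tests are $\beta\eta$-equal only if they coincide.  So for simply typed
terms, with base types taken as variables of type $\U_0$, part (b) gives the
uniqueness of long $\beta\eta$-normal forms, and the equation in (c) is the
normalisation formula of~\cite{Fiore}.

\begin{corollary}\label{consequences}
\begin{enumerate}
\item (Strengthening) Elements of $\Gamma$ that become equal in $\Gamma,x:A$
  are equal in $\Gamma$.
\item (Injectivity) In every context, each constructor is injective in its
  arguments.  In particular this holds for $\Pi$, $\Sigma$, $+$ and $\Id$.
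\item (Local equations) Equality is decidable in every finite world, that is,
  under finitely many hypotheses $s=\inj_kc$ on arbitrary terms $s$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Skeletons in $\Gamma$ remain skeletons in $\Gamma,x:A$.  Apply
Theorem~\ref{main}(b) in both contexts.

(2) Suppose that two lists of arguments first differ at the $j$th place.  Choose
normal derivations for all the arguments, and apply (op) to each list.  By
Lemma~\ref{clash}, the $j$th premises clash in a consistent extension of
$\Gamma,\vec x_j$.  Hence so do the two resulting derivations.  By
Theorem~\ref{separation} and Corollary~\ref{sound}, their elements differ.

(3) We show by induction on the finite world $W$ that equality of open terms
and types of $\TT_W$ is decidable.  For the empty world this is
Theorem~\ref{main}(d), and adding a variable is covered by (W3).  By the last
paragraph of Appendix~\ref{app}, $\TT_{W^1_s}$ is the quotient of $\TT_W$ by
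the relation $\mu(p,q)=q$.  Preimages in $\TT_W$, and the value $\mu(p,q)$, can
be found by search, so the induction hypothesis decides this relation.  The
case of $W^2_s$ is symmetric.
\end{proof}

\begin{remark}
Theorem~\ref{main} cannot be sharpened in either of two natural ways.

First, the $\eta$ law for the empty type cannot be added.  With it, deciding
$x:A\vdash\inj_1*=\inj_2*$ would decide whether $A$ implies $0$, and equality
is undecidable~\cite[Remark~3.4]{CH}.

Second, no choice of a single skeleton for each term is natural in renamings.
The conjunction of two Boolean variables $x,y$ is fixed by exchanging them.  A
naturally chosen skeleton for it would therefore mention neither variable.
Renaming both variables to $x$, and then both to $y$, we would get a common
skeleton for $x$ and $y$.  These terms are distinct, contradicting
Theorem~\ref{main}(b).
\end{remark}

\section*{\Large Conclusion}

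Normalisation by glueing extends to intensional type theory with strict binary
sums, and it reduces judgemental equality to equality in the simply typed
lambda calculus with Booleans.  Three steps carry the extension.
\begin{itemize}
\item Glueing over complete worlds needs only presheaves, and compactness
  recovers finite normal forms.
\item Glueing over the trivial model shows that equal terms have equal
  skeletons.
\item The clash argument proves the converse without presupposing
  strengthening or injectivity of the type formers.
\end{itemize}

The proof is classical, and the algorithm obtained from it finds skeletons by
search.  A constructive proof, and a direct program like the one synthesised
in~\cite{Fiore}, remain to be given.  We have also not treated subtyping
between universes, or inductive types other than those listed.

\appendix

\section{Proof of the Splitting Lemma}\label{app}

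The idea is the classical decomposition of an algebra along an if-then-else
operation, that is, along a rectangular band structure.

Call contexts, substitutions, types and terms \emph{items}.  The \emph{shape}
of an item lists the sorts of all the types involved, including the entries of
its contexts.  We regard $\TT_W$ as a many-sorted structure with one carrier
for each shape.  An item \emph{over} a context $\Gamma$ is an item of the slice
of $\TT_W$ over $\Gamma$, whose contexts are the telescopes extending $\Gamma$.

\paragraph{Patching.}
Restriction along the two injections is a bijection from items over
$\Gamma,z:A_1+A_2$ to pairs of items of equal shape over $\Gamma,x_1:A_1$ and
$\Gamma,x_2:A_2$.

For terms of a given type in a given telescope, abstract over the telescope
and use the $\beta$ and $\eta$ laws for sums.  This covers the types that are
not large, since they are terms of universes.  For large types in a given
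telescope, use induction on the sort and the uniqueness of components.
Telescopes follow by induction on their length, and substitutions are lists of
terms.

Write $\langle k_1,k_2\rangle$ for the item with restrictions $k_1$ and $k_2$.
Since restriction commutes with all operations, and with substitution in
$\Gamma$, so does patching.  For an item $k$ over $z$, write $k(s)$ for the
result of substituting $s$ for $z$.

\paragraph{The band.}
For items $p,q$ of $\TT_W$ of equal shape, weaken them and put
\[
\mu(p,q)=\langle p,q\rangle(s).
\]
Then $\mu$ commutes with all operations, and $\mu(p,p)=p$.

If $s=\inj_1*$ then $\mu$ is the first projection, and if $s=\inj_2*$ it is the
second.  In an inconsistent world these are the same operation, which proves
Lemma~\ref{splitting}(2).

For items $k,k'$ of equal shape over $z$, we claim that
\begin{equation}\label{band}
\mu\big(k(s),k'(s)\big)=\big\langle k(\inj_1x_1),\,k'(\inj_2x_2)\big\rangle(s).
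\end{equation}
To see this, take a second variable $z':A_1+A_2$.  Patching in $z$, form the
item $\Phi(z,z')$ with $\Phi(\inj_1x_1,z')=k(z')$ and
$\Phi(\inj_2x_2,z')=k'(z')$.  Then $\Phi(z,s)=\langle k(s),k'(s)\rangle$, while
$\Phi(z,z)=\langle k(\inj_1x_1),k'(\inj_2x_2)\rangle$.  So both sides
of~(\ref{band}) equal $\Phi(s,s)$.

As special cases of~(\ref{band}),
\[
\mu(\mu(p,q),r)=\mu(p,r)=\mu(p,\mu(q,r)).
\]
Define $p\sim q$ to mean $\mu(p,q)=q$.  By these laws $\sim$ is an equivalence
relation, $p\sim\mu(p,e)$, and $p\sim q$ implies $\mu(p,e)=\mu(q,e)$.  It is
compatible with all operations, because $\mu$ commutes with them.  Moreover,
by~(\ref{band}),
\begin{equation}\label{left}
k(\inj_1x_1)=k'(\inj_1x_1)\quad\text{implies}\quad k(s)\sim k'(s).
\end{equation}

\paragraph{The quotient is a model.}
The operations of the theory are partial, so we must show that every instance
of the premises of an operation or equation in $\TT_W/{\sim}$ lifts to $\TT_W$.

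Each sort $\sigma$ has a closed type $D_\sigma$ with a closed term $d_\sigma$.
For a level $i$ take $1_i$, and for the sort $\U$ take $\U_{h-1}$.  For
compound sorts take $D_\sigma\to D_\tau$, $D_\sigma\times D_\tau$,
$D_\sigma+D_\tau$ and $\Id(D_\sigma,d_\sigma,d_\sigma)$.  Present the
eliminator of the empty type, equivalently, as a term of type $0\to C$ whose
only premise is $C$.  Then every operation and every equation has an instance
$\vec e$ in $\TT_W$, for each choice of shapes.  Indeed, take all type premises
and context entries to be of the form $D_\sigma$, and take both endpoints of an
identity to be $d_\sigma$; the types of all term premises are then inhabited.

Proceed along the presentation of the theory, and let $[p_1],\dots,[p_n]$ be an
instance in the quotient.  Put $p'_j=\mu(p_j,e_j)$, so that $p'_j\sim p_j$.  We
show by induction on $j$ that $p'_1,\dots,p'_j$ satisfy their premises in
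$\TT_W$.  A condition on the $j$th premise says that one of its boundaries
$\partial$ (its context, type, domain or codomain) is given by an expression
$\phi$ in the earlier premises.  By the induction hypothesis it takes the form
$\partial p_j\sim\phi(\vec p\,')$.  Hence
\[
\partial p'_j=\mu(\partial p_j,\partial e_j)
 =\mu\big(\phi(\vec p\,'),\phi(\vec e\,)\big)
 =\phi\big(\mu(\vec p\,',\vec e\,)\big)=\phi(\vec p\,').
\]
So all instances lift.  The operations are therefore defined on the quotient by
means of representatives, and they satisfy the equations.  The constants and
axioms of $W$ pass to the quotient as well.

\paragraph{The constraint holds in the quotient.}
Let $\sigma$ be the sort of $A_1$, and put $a=\langle x_1,d_\sigma\rangle(s)$.
Its type is $\langle A_1,D_\sigma\rangle(s)$, which is $\sim A_1$
by~(\ref{left}).  The terms $z$ and $\inj_1\langle x_1,d_\sigma\rangle$, the
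latter of type $\langle A_1,D_\sigma\rangle+A_2$, have the same shape and the
same first restriction.  So $s\sim\inj_1a$, again by~(\ref{left}).  By (W1),
the quotient map extends to a morphism $\TT_{W^1_s}\to\TT_W/{\sim}$ with
$c\mapsto[a]$.

Consequently, if $p=q$ in $W^1_s$ then $\mu(p,q)=q$.  Symmetrically, if $p=q$
in $W^2_s$ then $\mu(p,q)=p$.  Items of different shapes never become equal, so
this proves Lemma~\ref{splitting}(1).

Finally, in $\TT_{W^1_s}$ the item $\mu(p,q)$ becomes $p$, and $a$ becomes $c$.
So the map $\TT_W\to\TT_{W^1_s}$ factors through the quotient, and the
resulting morphism is inverse to the one above.  Thus
$\TT_{W^1_s}\cong\TT_W/{\sim}$, as used in Corollary~\ref{consequences}(3).

\begin{thebibliography}{99}\small

\bibitem{AOV} A.~Abel, J.~\"Ohman, and A.~Vezzosi.
Decidability of conversion for type theory in type theory.
\emph{Proc.\ ACM Program.\ Lang.}, 2(POPL), 2018.

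\bibitem{ADHS} T.~Altenkirch, P.~Dybjer, M.~Hofmann, and P.~Scott.
Normalization by evaluation for typed lambda calculus with coproducts.
In \emph{LICS}, 2001.

\bibitem{AK} T.~Altenkirch and A.~Kaposi.
Normalisation by evaluation for type theory, in type theory.
\emph{Log.\ Methods Comput.\ Sci.}, 13(4), 2017.

\bibitem{BDF} V.~Balat, R.~Di~Cosmo, and M.~Fiore.
Extensional normalisation and type-directed partial evaluation for typed
lambda calculus with sums.  In \emph{POPL}, 2004.

\bibitem{BS} U.~Berger and H.~Schwichtenberg.
An inverse of the evaluation functional for typed $\lambda$-calculus.
In \emph{LICS}, 1991.

\bibitem{BKS} R.~Bocquet, A.~Kaposi, and C.~Sattler.
For the metatheory of type theory, internal sconing is enough.
In \emph{FSCD}, 2023.

\bibitem{Cartmell} J.~Cartmell.
Generalised algebraic theories and contextual categories.
\emph{Ann.\ Pure Appl.\ Logic}, 32, 1986.

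\bibitem{CH} E.~Cavallo and J.~H\"ofer.
Univalence without function extensionality.
In \emph{MFPS}, 2026.  arXiv:2605.00812.

\bibitem{Coquand} T.~Coquand.
Canonicity and normalization for dependent type theory.
\emph{Theoret.\ Comput.\ Sci.}, 777, 2019.  arXiv:1810.09367.

\bibitem{CJ} T.~Coquand and G.~Jaber.
A note on forcing and type theory.
\emph{Fund.\ Inform.}, 100, 2010.

\bibitem{DS} D.~Dougherty and R.~Subrahmanyam.
Equality between functionals in the presence of coproducts.
\emph{Inform.\ and Comput.}, 157, 2000.

\bibitem{Dybjer} P.~Dybjer.
Internal type theory.  In \emph{Types for Proofs and Programs}, 1996.

\bibitem{Fiore} M.~Fiore.
Semantic analysis of normalisation by evaluation for typed lambda calculus.
arXiv:2207.08777, 2022.  Extended abstract in \emph{PPDP}, 2002.

\bibitem{FS} M.~Fiore and A.~Simpson.
Lambda definability with sums via Grothendieck logical relations.
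In \emph{TLCA}, 1999.

\bibitem{Friedman} H.~Friedman.
Equality between functionals.
In \emph{Logic Colloquium}, Lecture Notes in Math.\ 453, 1975.

\bibitem{Ghani} N.~Ghani.
$\beta\eta$-equality for coproducts.  In \emph{TLCA}, 1995.

\bibitem{Gratzer} D.~Gratzer.
Normalization for multimodal type theory.  In \emph{LICS}, 2022.

\bibitem{Maillard} K.~Maillard.
Splitting Booleans with normalization-by-evaluation.
Talk abstract, \emph{TYPES}, 2024.

\bibitem{Scherer} G.~Scherer.
Deciding equivalence with sums and the empty type.
In \emph{POPL}, 2017.  arXiv:1610.01213.

\bibitem{SA} J.~Sterling and C.~Angiuli.
Normalization for cubical type theory.  In \emph{LICS}, 2021.

\end{thebibliography}

\end{document}
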